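\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Csa}{\mathbb{C}_{\mathrm{sa}}^{d\times d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
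\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tb}{\mathsf{b}}
\newcommand{\ts}{\mathsf{t}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\wn}[1]{\lVert #1\rVert_{\mathrm{w}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{sp}

\title{Bounded total influence implies spectral universality\\ for sums of dependent random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a nonasymptotic universality principle for sums of dependent random matrices under $\ell_\infty$-independence, a standard condition that bounds the total influence of one variable on all others. Every eigenvalue of the sum is shown to be close to the corresponding eigenvalue of a Gaussian matrix with the same mean and covariance. No time ordering, geometry or rate of decay is needed. This brings sharp two-sided matrix concentration to Gibbs measures under Dobrushin's condition, Ising models at all temperatures above the critical one, strongly Rayleigh measures, and random permutations and matchings. The hypothesis bounds the rows of an influence matrix in $\ell_1$, and this exponent is optimal: universality can fail when the rows are bounded in $\ell_\gamma$ for a given $\gamma>1$, even under spectral independence.

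The cumulant expansions behind earlier universality results do not apply, as even the scalar central limit theorem fails under our hypothesis. We instead interpolate by revealing the summands in random order. The main step shows that bounded pairwise influences force a mixed-norm estimate on third cumulants.
\end{abstract}

\section{Introduction}
Much of random matrix theory rests on \emph{universality}: the spectrum of a large random matrix is often determined by the first two moments of its entries. The classical results of this kind concern homogeneous models such as Wigner matrices. Matrices with arbitrary structure are usually treated with \emph{matrix concentration inequalities} \cite{Tropp15}. If $\bX_1,\ldots,\bX_n$ are independent centered self-adjoint $d\times d$ matrices of norm at most $R$, then the matrix Bernstein inequality gives
\begin{equation}\label{eq:bernstein}
\E\Bigl\|\sum_{i}\bX_i\Bigr\|\le C\sqrt{\ln(d+1)}\,\Bigl\|\sum_i\E[\bX_i^2]\Bigr\|^{1/2}+CR\ln(d+1).
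\end{equation}
This bound is very general, but it misses the norm of a Wigner matrix by a logarithmic factor and says nothing about the other eigenvalues.

Brailovskaya and Van Handel \cite{BvH} showed that universality persists in the generality of \eqref{eq:bernstein}. A sum of small independent matrices has nearly the spectrum of a Gaussian matrix, whose edges can in turn be computed by free probability \cite{BBvH,BCSvH}. Van Werde and Sanders \cite{VWS} then proved universality of tracial moments for summands generated by a $\psi$-mixing Markov chain, and asked for extensions to weaker notions of dependence.

Many natural sources of dependence are far from Markov chains. The summands may be driven by the spins of a Gibbs measure, the edges of a random spanning tree, or a random permutation. Kaufman, Kyng and Sold\`a \cite{KKS} found that such models obey matrix Chernoff bounds for a common reason, called \emph{$\ell_\infty$-independence}: under any conditioning, revealing one more variable changes the marginal laws of the others by a bounded total amount. Their bounds lose the same logarithm as \eqref{eq:bernstein}. We show that the same hypothesis already implies universality.

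\subsection{Universality from bounded influences}
Let $\bS$ be a sum of matrices driven by an $\ell_\infty$-independent distribution on a ground set of size $N$, with total influence at most $D$. Let $\bG$ be Gaussian with the mean and covariance of $\bS$. Our main result, Theorem \ref{thm:main}, states that with high probability
\begin{equation}\label{eq:intro}
\max_{j\le d}\,\bigl|\lambda_j(\bS)-\E\lambda_j(\bG)\bigr|\le CD^2\ln(eNd)^2\bigl(\omega^{1/4}\varsigma^{3/4}+R\bigr).
\end{equation}
Here $\varsigma^2$ is the variance proxy of \eqref{eq:bernstein}, while $\omega$ measures the size of one summand and the variance in one direction. For a normalized Wigner-type matrix, $\varsigma\asymp1$ and $\omega\asymp R\asymp d^{-1/2}$. In general, for bounded $D$ the error is $o(\varsigma)$ as soon as $\omega$ is smaller than $\varsigma$ by a polylogarithmic factor.

The estimate locates the bulk, the edges and any outliers at once. Together with the Gaussian theory it gives the operator norm with its sharp constant, from above and below (Corollary \ref{cor:free}). It applies to Dobrushin systems, ferromagnetic Ising models with bounded susceptibility, negatively correlated measures, permutations and matchings, as well as to $\psi$-mixing Markov chains on finite state spaces (Proposition \ref{prop:D}).

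We also determine how far the hypothesis can be relaxed. The most studied relaxation is \emph{spectral independence} \cite{ALO}, which bounds the eigenvalues of the influence matrix instead of its absolute row sums. Proposition \ref{prop:counter} shows that this is not enough for universality, even if the rows are also bounded in $\ell_\gamma$ with $\gamma$ arbitrarily close to one.

\subsection{Related work}
For independent summands, Tropp has given a simpler proof of the results of \cite{BvH} and has proved one-sided comparison theorems \cite{Tropp26a,Tropp26b}. With dependence, the closest results are \cite{VWS} and the work of Banna, Dabo and Merlev\`ede \cite{BDM}. The former uses Boolean cumulants, which are adapted to the time ordering of a Markov chain. The latter treats Wigner-type matrices whose entries are causal functions of an i.i.d.\ field with exponentially decaying memory, and uses blocking. Much finer local information is available for mean-field matrices whose cumulants of all orders decay suitably \cite{EKS}.

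Inequalities in the style of \eqref{eq:bernstein} are known for combinatorial sums \cite{MJCFT}, under Dobrushin's condition \cite{PMT}, for strongly Rayleigh and related measures \cite{KS,AK}, for matroid bases \cite{Ercan}, and under $\ell_\infty$-independence \cite{KKS}. These do not identify the leading order of the norm. To our knowledge, no general universality principle was known in these settings. Influence matrices are also central in the theory of mixing times \cite{ALO,CE}, and bounds on their row sums from that literature can be inserted directly in \eqref{eq:intro}.

\subsection{Proof techniques}
The proofs in \cite{BvH,VWS} show that all cumulants of order at least three are negligible when the summands are small. In our setting this is false: a normalized sum of $\ell_\infty$-independent signs need not be asymptotically Gaussian (Proposition \ref{prop:counter}). A different mechanism is therefore needed.

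We reveal the summands in random order. At each stage we consider the Gaussian matrix that has the \emph{conditional} mean and covariance of $\bS$. This process starts at $\bG$ and ends at $\bS$. The jumps of the mean are given by the influences and the jumps of the covariance by conditional third cumulants $\kappa_{ijk}$. No cumulant of higher order ever appears.

The hypothesis gives no direct control of $\sum_{j,k}|\kappa_{ijk}|$. Our key estimate, Proposition \ref{prop:cumulant}, shows that it does control a mixed norm, which is $\ell_1$ in $j$ and essentially $\ell_2$ in $k$. The idea is to write the covariance as an average over random conditionings, and to move the effect of one additional conditioning onto a likelihood ratio. That ratio is a linear statistic and hence concentrated. Since $\kappa$ is symmetric, we may choose which index carries the $\ell_2$ norm. This freedom handles every order in which noncommuting factors can occur (Lemma \ref{lem:tensor}).

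Several tools are borrowed. The revealing process is a localization scheme in the sense of Chen and Eldan \cite{CE}, and localization was used for Gaussian approximation of independent sums in \cite{EMZ}. The likelihood ratio identity is a discrete analogue of Bismut's formula, and our use of it resembles the level-one inequality of Boolean analysis. The interpolation in Lemma \ref{lem:trace} follows \cite[Proposition 5.1]{BvH}. The words of Section \ref{sec:words} are modeled on the Christensen--Sinclair representation of multilinear forms.

\subsection{Notation}
We write $[N]=\{1,\ldots,N\}$ and $\Lambda+k=\Lambda\cup\{k\}$. The eigenvalues of a matrix in the space $\Csa$ of self-adjoint matrices are $\lambda_1\ge\cdots\ge\lambda_d$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, the identity is $\id$, and $\tr$ is the trace $\Tr$ divided by the dimension. Functions of vectors in $\R^N$ are taken entrywise. The notation $a\lesssim b$ means $a\le Cb$ for an absolute constant $C$.

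\subsection{Structure of this paper}
Section \ref{sec:results} contains the results and Section \ref{sec:examples} the examples. The main theorem is proved in Section \ref{sec:proof} and its corollary in Section \ref{sec:corproof}. The appendices contain the computations for the examples.

\section{Results}\label{sec:results}
\subsection{Matrix model and parameters}
Let $T$ be a random subset of $[N]$ with exactly $n\ge1$ elements, and fix $\bA_0,\ldots,\bA_N\in\Csa$. We study
\begin{equation}\label{eq:model}
\bS:=\bA_0+\sum_{i\in T}\bA_i .
\end{equation}
This includes every sum $\bA_0+\sum_{i=1}^n\bF_i(Z_i)$ in which the $Z_i$ take values in finite sets $\mathcal Z_i$. Indeed, take $T=\{(i,Z_i):i\le n\}$ and $\bA_{(i,z)}=\bF_i(z)$, so that $N=\sum_i|\mathcal Z_i|$. Singular values of rectangular matrices are covered by passing to the self-adjoint dilation.

\subsubsection{Gaussian model}
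Let $x\in\{0,1\}^N$ be the indicator vector of $T$. The \emph{Gaussian model} of $\bS$ is $\bG:=\bA_0+\sum_ig_i\bA_i$, where $g$ is a Gaussian vector with the mean and covariance of $x$. The entries of $\bG$ and $\bS$ then have the same means and covariances.

\subsubsection{Dependence parameter}
A \emph{pinning} is a set $\Lambda\subseteq[N]$ with $\P(\Lambda\subseteq T)>0$. Put $p_j^\Lambda:=\P(j\in T\mid\Lambda\subseteq T)$. Throughout, $D\ge1$ is a number such that
\begin{equation}\label{eq:D}
\sum_{j=1}^N\bigl|p_j^{\Lambda+k}-p_j^\Lambda\bigr|\le D\qquad\text{whenever $\Lambda+k$ is a pinning.}
\end{equation}
This is the one-sided $\ell_\infty$-independence of \cite{KKS}, the weaker of the two versions considered there.

\subsubsection{Matrix parameters}
The size of the summands is measured by $R:=\max_{i\ge1}\|\bA_i\|$ and $R_F:=\max_{i\ge1}\|\bA_i\|_F$. We use three variance proxies, which involve only the marginals of $T$:
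\[
\varsigma^2:=\Bigl\|\E\sum_{i\in T}\bA_i^2\Bigr\|,\quad
\varsigma_*^2:=\sup_{\|\xi\|=\|\zeta\|=1}\E\sum_{i\in T}|\langle\xi,\bA_i\zeta\rangle|^2,\quad
\varsigma_F^2:=\sup_{\|\bM\|_F=1}\E\sum_{i\in T}|\Tr \bA_i\bM|^2 .
\]
Note that $\varsigma_*\le\min\{\varsigma,\varsigma_F\}$. The parameter that has to be small is
\begin{equation}\label{eq:omega}
\omega:=\min\bigl\{\varsigma_*+\sqrt{R\varsigma},\ \varsigma_F+R_F\bigr\}.
\end{equation}
The second expression is convenient when the summands have low rank.

The Gaussian theory is phrased in terms of $\sigma(\bS)^2:=\|\E(\bS-\E\bS)^2\|$, the weak variance $\sigma_*(\bS)^2:=\sup_{\|\xi\|=\|\zeta\|=1}\E|\langle\xi,(\bS-\E\bS)\zeta\rangle|^2$, and the norm $v(\bS)^2$ of the covariance matrix of the entries. We will see in Section \ref{sec:pinning} that $\Cov(x)\preceq D\diag(\E x)$, so that
\begin{equation}\label{eq:params}
\sigma(\bS)^2\le D\varsigma^2,\qquad \sigma_*(\bS)^2\le D\varsigma_*^2,\qquad v(\bS)^2\le D\varsigma_F^2.
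\end{equation}

\subsection{Results}
For $t\ge0$ define
\[
L:=\ln(eNd)+t\qquad\text{and}\qquad\cE(t):=D^2L^2\bigl(\omega^{1/4}\varsigma^{3/4}+R\bigr).
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C>0$ such that, under \eqref{eq:D}, for every $t\ge0$,
\[
\P\Bigl(\max_{j\le d}\bigl|\lambda_j(\bS)-\E\lambda_j(\bG)\bigr|>C\cE(t)\Bigr)\le e^{-t}.
\]
\end{theorem}

The error does not depend on $\bA_0$. The dependence between the summands affects the location of the eigenvalues only through the covariance of $\bS$, while $D$ appears only in the error.

To obtain explicit locations, write $\bG=\E\bS+\sum_kg_k'\bB_k$ with independent standard Gaussians $g_k'$. The free model of \cite{BBvH} is $\bS_\free:=\E\bS\otimes1+\sum_k\bB_k\otimes s_k$, where $(s_k)$ is a free semicircular family. Let $d_H$ denote Hausdorff distance, and put $\cE_\free:=v(\bS)^{1/2}\sigma(\bS)^{1/2}(\ln d)^{3/4}$.

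\begin{corollary}\label{cor:free}
There is an absolute constant $C>0$ such that for all $d\ge2$ and $t\ge0$,
\[
\P\Bigl(d_H\bigl(\spec(\bS),\spec(\bS_\free)\bigr)>C\cE(t)+C\cE_\free\Bigr)\le e^{-t}.
\]
Moreover, $\bigl|\E\|\bS\|-\|\bS_\free\|\bigr|\le C\cE(0)+C\cE_\free$.
\end{corollary}

The norm $\|\bS_\free\|$ is given by a variational formula of Lehner, and lies between $\sigma(\bS)$ and $2\sigma(\bS)$ when $\E\bS=0$ \cite[Lemmas 2.4 and 2.5]{BBvH}.

\begin{remark}
For $\psi$-mixing chains on finite state spaces, these results control the whole spectrum and the lower tail of the norm, two points that \cite{VWS} leaves open for general summands. The moment bound of \cite{VWS} has a better rate, however, and allows arbitrary state spaces. We do not claim that the exponents in $\cE(t)$ are optimal. We also do not treat Markov chains that are only assumed to have a spectral gap.
\end{remark}

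\section{Examples}\label{sec:examples}
\subsection{Distributions with bounded influences}
The following bounds on $D$ are known or follow quickly from known results; see Appendix \ref{app:D}. Further examples may be found in \cite{KKS}.

\begin{proposition}\label{prop:D}
Condition \eqref{eq:D} holds in the following cases. In (a)--(c), the variables $Z_1,\ldots,Z_n$ take finitely many values.
\begin{enumerate}
\item[(a)] $Z$ is a Markov chain, possibly inhomogeneous, and $D=7\Psi(Z)$. Here $\Psi(Z)$ is the least $s\ge1$ such that $\psi(Z_i,Z_{i+s})\le1/4$ for all $i\le n-s$, as in \cite{VWS}.
\item[(b)] $Z$ has full support, $\alpha:=\max_k\sum_{j\ne k}c_{jk}<1$, and $D=2/(1-\alpha)$. Here $c_{jk}$ is Dobrushin's coefficient: the largest total variation distance between two conditional laws of $Z_j$ given all other variables, when the conditions differ only at $k$.
\item[(c)] $Z$ is a ferromagnetic Ising model on a finite graph with an arbitrary external field, and $D=2\max_k\sum_j\E_0[Z_jZ_k]$. Here $\E_0$ refers to the model without field.
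\item[(d)] Any two distinct coordinates of $x$ are nonpositively correlated under every pinning, and $D=2$. This covers strongly Rayleigh measures on sets of fixed size, such as weighted spanning trees and projection determinantal processes.
\item[(e)] $T$ is the graph of a uniform permutation, or a uniform perfect matching of a complete graph, and $D=4$.
\end{enumerate}
\end{proposition}

\subsection{Matrices with dependent entries}
Consider a simple graph on $[d]$ with degrees at most $k$. Attach to each edge a random variable $Z_{ab}$ taking at most $d$ values in $[-1,1]$, and let
\[
\bS=\bA_0+k^{-1/2}\sum_{\{a,b\}}Z_{ab}(e_ae_b^{\top}+e_be_a^\top).
\]
Then $\varsigma\le1$ and $\varsigma_F,R_F\le\sqrt{2/k}$. By Theorem \ref{thm:main}, with probability at least $1-1/d$,
\[
\max_{j\le d}|\lambda_j(\bS)-\E\lambda_j(\bG)|\lesssim D^2(\ln d)^2k^{-1/8}.
\]
For bounded $D$, universality thus holds for any sparsity pattern once $k\gg(\ln d)^{16}$. For instance, the entries may be the spins of a nearest-neighbor Ising model on a finite part of an integer lattice, placed in the matrix in any order. The bound in Proposition \ref{prop:D}(c) is then uniform in the volume at every temperature above the critical one \cite{ABF}.

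\subsection{The configuration model}
The next example shows how a sharp constant can be extracted. Fix degrees $m_1,\ldots,m_d\ge1$ with even sum, average $\bar m$ and minimum $m_{\min}$. Attach $m_a$ half-edges to vertex $a$ and match all half-edges uniformly. Let $\bS_{ab}$ be the number of edges between $a$ and $b$, with loops counted twice, divided by $\sqrt{m_am_b}$. Then $\lambda_1(\bS)=1$.

\begin{proposition}\label{prop:config}
Let $d\to\infty$ with $\bar m\le d$ and $m_{\min}/(\sqrt{\bar m}\,(\ln d)^8)\to\infty$. Then $\sqrt{\bar m}\,\lambda_2(\bS)\to2$ and $\sqrt{\bar m}\,\lambda_d(\bS)\to-2$ in probability.
\end{proposition}

The degrees may differ by polynomial factors, and yet only their average matters. This is an analogue, for exactly prescribed degrees, of results of Chung, Lu and Vu for independent edges \cite{CLV}. The proof is in Appendix \ref{app:config}.

\subsection{Optimality of the hypothesis}
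For a pinning $\Lambda$, the \emph{influence matrix} is $\cI^\Lambda_{kj}:=p_j^{\Lambda+k}-p_j^\Lambda$, with row $k$ set to zero if $\Lambda+k$ is not a pinning. Condition \eqref{eq:D} bounds its rows in $\ell_1$.

Let $\Theta$ be the upper left $d\times d$ block of a Haar orthogonal matrix of size $3d+1$, and let $m\ge4d^2$. Given $\Theta$, draw independent signs $Z_{abs}$, for $a,b\le d$ and $s\le m$, with mean $\sqrt{d/m}\,\Theta_{ab}$. Define
\begin{equation}\label{eq:counter}
\bY_{ab}:=\frac1{\sqrt{dm}}\sum_{s=1}^mZ_{abs},\qquad\bS:=\begin{pmatrix}0&\bY\\\bY^\top&0\end{pmatrix}.
\end{equation}
Here $N=2d^2m$, $\varsigma=1$, $\varsigma_F=\sqrt{2/d}$ and $R_F=\sqrt{2/(dm)}$.

\begin{proposition}\label{prop:counter}
Consider the model \eqref{eq:counter}.
\begin{enumerate}
\item[(a)] Fix $\gamma\in(1,2]$ and let $m=4\lceil d^{2/(\gamma-1)}\rceil$. Then $\|\cI^\Lambda\|\le4$ and $\max_k\sum_j|\cI_{kj}^\Lambda|^\gamma\le4$ for every pinning. Nevertheless, $\max_j|\lambda_j(\bS)-\E\lambda_j(\bG)|$ does not tend to zero in probability as $d\to\infty$.
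\item[(b)] Let $d=1$. Then \eqref{eq:D} holds with $D=4$, but $\bY$ has a non-Gaussian limit in law as $m\to\infty$.
\end{enumerate}
\end{proposition}

In part (a), $N$ is polynomial in $d$ and $\omega\lesssim d^{-1/2}$. So the exponent one in \eqref{eq:D} cannot be increased in Theorem \ref{thm:main}, even for spectrally independent distributions. Part (b) shows that the theorem is not a consequence of a central limit theorem for small summands. The proof is in Appendix \ref{app:counter}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Section \ref{sec:pinning} introduces the revealing process and Section \ref{sec:cumulant} proves the estimate on third cumulants. Sections \ref{sec:words} and \ref{sec:rate} use that estimate to bound the rate of change of a regular test function along the process. Section \ref{sec:smooth} constructs regular test functions that detect a single eigenvalue. Section \ref{sec:variance} controls the conditional variance parameters, and Section \ref{sec:conclusion} concludes. Throughout, $\ell:=\ln(eN)$.

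\subsection{The revealing process}\label{sec:pinning}
Let $\P_\Lambda$ denote the law given $\Lambda\subseteq T$, and let $\Sigma^\Lambda$ be the covariance matrix of $x$ under $\P_\Lambda$. Put
\[
q_k^\Lambda:=\P_\Lambda(k\in T\setminus\Lambda),\qquad\|u\|_q^2:=\sum_kq_k|u_k|^2 .
\]
We omit the superscript $\Lambda$ when it is clear. If $q_k=0$, then $x_k$ is constant under $\P_\Lambda$ and row $k$ of $\cI$ vanishes. For all $k,j$,
\begin{equation}\label{eq:reversible}
q_k\cI_{kj}=\Sigma_{kj}=q_j\cI_{jk}.
\end{equation}

We will repeatedly use Schur's test. If a matrix $B$ has nonnegative entries, row sums at most $b$, and $q_kB_{kj}=q_jB_{jk}$, then by Cauchy--Schwarz
\begin{equation}\label{eq:schur}
\|Bu\|_q^2\le b\sum_{k,j}q_kB_{kj}|u_j|^2\le b^2\|u\|_q^2 .
\end{equation}
By \eqref{eq:D} and \eqref{eq:reversible} this applies to $B_{kj}=|\cI_{kj}|$ with $b=D$. In particular $\Sigma\preceq D\diag(q)$, which proves \eqref{eq:params}.

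List the elements of $T$ in uniformly random order and let $\Lambda_m$ consist of the first $m$. Since $|T|=n$ is fixed, a given initial segment has the same likelihood for every $T$ containing it. So the conditional law of $T$ given $\Lambda_0,\ldots,\Lambda_m$ is $\P_{\Lambda_m}$. Hence for $m<n$,
\begin{equation}\label{eq:generator}
\E[h(\Lambda_{m+1})\mid\Lambda_0,\ldots,\Lambda_m]=h(\Lambda_m)+\frac{\cL h(\Lambda_m)}{n-m},
\qquad\cL h(\Lambda):=\sum_kq_k^\Lambda\bigl(h(\Lambda+k)-h(\Lambda)\bigr).
\end{equation}
Conditional expectations are martingales, so $\cL p=0$ and $\cL(\Sigma+pp^\top)=0$. Also, $q^{\Lambda+k}-q^\Lambda=\cI_k-e_k$ when $q_k>0$, where $\cI_k$ is row $k$ of $\cI$. It follows that
\begin{equation}\label{eq:drifts}
\sum_kq_k\cI_k=0,\qquad\cL q=-q,\qquad\cL\Sigma_{ij}=-\sum_kq_k\cI_{ki}\cI_{kj}=-q_i(\cI^2)_{ij}.
\end{equation}
These identities give a scalar Bernstein inequality; compare \cite{KKS,AK}.

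\begin{lemma}\label{lem:scalar}
For every pinning $\Lambda$ and $v\in\R^N$ with $\|v\|_\infty\le1/(8D^2)$,
\[
\ln\E_\Lambda\exp\Bigl(\sum_{k\in T\setminus\Lambda}v_k\Bigr)\le\langle q,v\rangle+4D^2\|v\|_q^2 .
\]
\end{lemma}
\begin{proof}
Let $h(\Lambda):=\exp(\langle p^\Lambda,v\rangle+4D^2\langle q^\Lambda,v^2\rangle)$. Then $\cL h=h\sum_kq_k(e^{y_k}-1)$ with $y:=\cI v+4D^2(\cI-\id)v^2$. The matrix $\cI$ has norm at most $D$ for both $\|\cdot\|_\infty$ and $\|\cdot\|_q$. Hence $\|y\|_\infty\le2D\|v\|_\infty\le1$ and $\|y\|_q\le2D\|v\|_q$. Further, $\langle q,y\rangle=-4D^2\|v\|_q^2$ by \eqref{eq:drifts}. As $e^s-1\le s+s^2$ for $|s|\le1$, we get $\cL h\le0$ at every pinning. Thus $\E_\Lambda h(T)\le h(\Lambda)$, which is the claim.
\end{proof}

\subsection{From influences to third cumulants}\label{sec:cumulant}
Fix a pinning $\Lambda$ and let $\kappa_{ijk}:=\E_\Lambda[(x_i-p_i)(x_j-p_j)(x_k-p_k)]$. This tensor is symmetric and vanishes unless $q_iq_jq_k>0$. Since $|T|$ is constant, $\sum_k\kappa_{ijk}=0$. Conditioning on $x_k=1$ shows that, for $q_k>0$,
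\begin{equation}\label{eq:kappa}
\kappa_{ijk}=q_k\bigl(\Sigma_{ij}^{\Lambda+k}-\Sigma_{ij}^\Lambda+\cI_{ki}\cI_{kj}\bigr).
\end{equation}
Define a norm on $\C^N$ and a symmetric nonnegative matrix $w$ by
\[
\tn{u}:=\|u\|_q+D\ell\|u\|_\infty,\qquad w_{ij}:=\sup_{\tn{u}\le1}\Bigl|\sum_k\kappa_{ijk}u_k\Bigr|.
\]
The point of the next estimate is that the supremum is taken separately for each pair $(i,j)$.

\begin{proposition}\label{prop:cumulant}
There is an absolute constant $C_1\ge1$ such that, with $K:=C_1D^3\ell$, every pinning satisfies
\[
\sum_jw_{ij}\le Kq_i\qquad\text{for all }i\in[N].
\]
\end{proposition}
\begin{proof}
Fix $i$ with $q_i>0$. At the cost of a factor two, we consider only real $u$ with $0<\tn{u}\le1$. By \eqref{eq:reversible}, the last term in \eqref{eq:kappa} contributes at most $q_i\sum_k|\cI_{ik}||\cI_{kj}|$, and the sum of this over $j$ is at most $D^2q_i$. It remains to bound
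\[
\Delta_j(u):=\sum_kq_ku_k\bigl(\Sigma_{ij}^{\Lambda+k}-\Sigma_{ij}^\Lambda\bigr).
\]

\emph{Step 1: an integral formula.} Let $U_1,\ldots,U_N$ be uniform on $[0,1]$, independent of each other and of $T$. Under $\P_\Lambda$, put $\Gamma_\theta:=\Lambda\cup\{k\in T:U_k\le\theta\}$. As before, the fixed cardinality of $T$ implies that its law given $\Gamma_\theta$ is $\P_{\Gamma_\theta}$. Each element of $T\setminus\Gamma_\theta$ is added at rate $1/(1-\theta)$. Therefore
\[
\frac{\dd}{\dd\theta}\E_\Lambda h(\Gamma_\theta)=\frac{\E_\Lambda\cL h(\Gamma_\theta)}{1-\theta}\qquad(0<\theta<1).
\]
Write $f_j(\Gamma):=((\cI^\Gamma)^2)_{ij}$, so that
\begin{equation}\label{eq:fsum}
\sum_j|f_j(\Gamma)|\le D^2\qquad\text{for every pinning }\Gamma.
\end{equation}
Since $\Gamma_1=T$ and $\Sigma^T=0$, the last identity in \eqref{eq:drifts} gives
\begin{equation}\label{eq:covrep}
\Sigma_{ij}^\Lambda=\int_0^1\E_\Lambda\bigl[q_i^{\Gamma_\theta}f_j(\Gamma_\theta)\bigr]\frac{\dd\theta}{1-\theta}.
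\end{equation}

Let $q_k>0$. The event $\{k\in\Gamma_\theta\}$ has probability $\theta q_k$. Conditionally on it, $\Gamma_\theta$ has the law of the same construction started from $\Lambda+k$. Hence $q_k\Sigma_{ij}^{\Lambda+k}$ is given by \eqref{eq:covrep} with the extra factor $\theta^{-1}1_{\{k\in\Gamma_\theta\}}$ inside the expectation. Summing over $k$,
\[
\Delta_j(u)=\int_0^1\E_\Lambda\bigl[q_i^{\Gamma_\theta}f_j(\Gamma_\theta)Y_\theta\bigr]\frac{\dd\theta}{\theta(1-\theta)},
\qquad Y_\theta:=\sum_{k\in\Gamma_\theta\setminus\Lambda}u_k-\theta\langle q,u\rangle .
\]
Now $q_i^{\Gamma_\theta}$ is the conditional probability given $\Gamma_\theta$ of the event $\{i\in T\setminus\Gamma_\theta\}$, which has probability $(1-\theta)q_i$. Denoting by $\E'$ the expectation conditioned on this event,
\begin{equation}\label{eq:bismut}
\Delta_j(u)=q_i\int_0^1\E'\bigl[f_j(\Gamma_\theta)Y_\theta\bigr]\frac{\dd\theta}\theta .
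\end{equation}

\emph{Step 2: concentration of $Y_\theta$.} Under $\E'$, the set $T$ has law $\P_{\Lambda+i}$, and $\Gamma_\theta\setminus\Lambda$ retains each element of $T\setminus(\Lambda+i)$ independently with probability $\theta$. Put $q':=q^{\Lambda+i}$, so that $\|q'-q\|_1\le2D$. Let
\[
y_\theta:=(\sqrt\theta+D\theta)\|u\|_q+(1+16D^2\theta)\|u\|_\infty,\qquad s:=\pm1/y_\theta,\qquad v:=\theta(e^{su}-1).
\]
Then $|su|\le1$, so $v\le\theta(su+s^2u^2)$ and $|v|\le2\theta|su|\le1/(8D^2)$. Given $T$, the expectation of $\exp(s\sum_{k\in\Gamma_\theta\setminus\Lambda}u_k)$ is $\prod_{k\in T\setminus(\Lambda+i)}(1+v_k)$. Using $1+v_k\le e^{v_k}$ and Lemma \ref{lem:scalar} for $\Lambda+i$,
\begin{align*}
\ln\E'e^{sY_\theta}&\le s\theta\langle q'-q,u\rangle+s^2(\theta+16D^2\theta^2)\|u\|_{q'}^2\\
&\le2D\theta|s|\|u\|_\infty+s^2(\theta+16D^2\theta^2)\bigl(\|u\|_q^2+2D\|u\|_\infty^2\bigr)\le1+16+1 .
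\end{align*}
As $\tn u\le1$, we have $y_\theta\le\bar y_\theta:=\sqrt\theta+17D\theta+1/\ell$, which does not depend on $u$. Thus $\E'\exp(|Y_\theta|/\bar y_\theta)\lesssim1$. Since $(a-\ell)_+\le e^{a-\ell}$, it follows that $\E'(|Y_\theta|-\ell\bar y_\theta)_+\lesssim\bar y_\theta/N$. Together with $|f_j|\le D^2$, this yields
\begin{equation}\label{eq:levelone}
\bigl|\E'[f_j(\Gamma_\theta)Y_\theta]\bigr|\lesssim\bar y_\theta\bigl(\ell\,\E'|f_j(\Gamma_\theta)|+D^2/N\bigr).
\end{equation}

\emph{Step 3: summation.} Insert \eqref{eq:levelone} in \eqref{eq:bismut} for $\theta\ge N^{-2}$. For smaller $\theta$ use $\E'|Y_\theta|\le2\theta N$. We obtain
\[
\sup_u|\Delta_j(u)|\lesssim q_i\Bigl(\frac{D^2}N+\int_{N^{-2}}^1\Bigl(\ell\,\E'|f_j(\Gamma_\theta)|+\frac{D^2}N\Bigr)\bar y_\theta\frac{\dd\theta}\theta\Bigr).
\]
Finally, $\int_{N^{-2}}^1\bar y_\theta\,\dd\theta/\theta\le21D$. By \eqref{eq:fsum}, the sum over $j$ is therefore $\lesssim D^3\ell q_i$.
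\end{proof}

\subsection{Noncommutative estimates}\label{sec:words}
A \emph{word} of length $r\ge1$ is a multilinear form on $\Csa$ of the type
\[
W(\bH_1,\ldots,\bH_r)=\langle\xi,\bH_1\bU_1\bH_2\cdots\bU_{r-1}\bH_r\zeta\rangle,
\]
where $\xi,\zeta\in\C^d$ and $\bU_1,\ldots,\bU_{r-1}\in\C^{d\times d}$ have norm at most one. For a tensor $\ts\in(\Csa)^{\otimes r}$, let $\|\ts\|_*$ be the supremum of $|W(\ts')|$ over all words $W$ and all $\ts'$ obtained from $\ts$ by permuting its $r$ slots.

Let $0<\rho\le V$. Call a pinning \emph{$(V,\rho)$-good} if
\begin{equation}\label{eq:good}
\Bigl\|\sum_jq_j\bA_j^2\Bigr\|\le V^2\qquad\text{and}\qquad\sup_{\|\xi\|=\|\zeta\|=1}\tn{(\langle\xi,\bA_j\zeta\rangle)_{j\in[N]}}\le\rho .
\end{equation}
The second condition implies $D\ell R\le\rho$. For $q_k>0$, define tensors of order one and two by
\[
\ta_k:=\sum_j\cI_{kj}\bA_j,\qquad\tb_k:=\frac1{q_k}\sum_{i,j}\kappa_{ijk}\,\bA_i\otimes\bA_j .
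\]
They describe the jumps of the conditional mean and covariance of $\bS$. Put $\eta:=K\rho/D$, and note that $\eta\ge D^2\rho\ge DR$.

\begin{lemma}\label{lem:tensor}
Consider a $(V,\rho)$-good pinning. Let $\ts_k:=\ta_k^{\otimes r_1}\otimes\tb_k^{\otimes r_2}$, which has order $r:=r_1+2r_2\ge1$. Then $\|\ts_k\|_*\le\eta^r$ for every $k$. Moreover,
\[
\Bigl\|\sum_kq_k\ts_k\Bigr\|_*\le\begin{cases}KDV^2\rho&\text{if }r=3,\\2K^2V^3\rho\,\eta^{r-4}&\text{if }r\ge4.\end{cases}
\]
\end{lemma}
\begin{proof}
We call the copies of $\ta_k$ and $\tb_k$ in $\ts_k$ its \emph{factors}. By the symmetry of $\kappa$,
\begin{equation}\label{eq:split}
\tb_k=\sum_j\bA_j\otimes\bM_{kj}=\sum_j\bM_{kj}\otimes\bA_j,\qquad\bM_{kj}:=\frac1{q_k}\sum_i\kappa_{kji}\bA_i .
\end{equation}
The definition of $w$ and \eqref{eq:good} give $\|\bM_{kj}\|\le\rho w_{kj}/q_k$. By Proposition \ref{prop:cumulant}, Schur's test \eqref{eq:schur} applies to the matrix $(w_{kj}/q_k)$ with $b=K$.

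To estimate a word, expand each factor as a sum over $j$ and use submultiplicativity of the operator norm. A factor of order $s\in\{1,2\}$ can be charged in either of two ways.
\begin{enumerate}
\item[(i)] If all its slots are bounded in operator norm, it contributes at most $DR\eta^{s-1}\le\eta^s$. Indeed, $\sum_j|\cI_{kj}|\|\bA_j\|\le DR$ and $\sum_j\|\bA_j\|\|\bM_{kj}\|\le K\rho R$.
\item[(ii)] Suppose that one of its slots is at an end of the word, next to a vector $\xi$ that does not depend on $k$. Choose the expansion with $\bA_j$ in that slot, and keep $\|\bA_j\xi\|$ in place of $\|\bA_j\|$. The contribution is then at most
\[
\phi_k=\sum_j|\cI_{kj}|\|\bA_j\xi\|\quad(s=1),\qquad\phi_k=\rho\sum_j\frac{w_{kj}}{q_k}\|\bA_j\xi\|\quad(s=2).
\]
In both cases $\|\phi\|_q\le DV\eta^{s-1}$, by \eqref{eq:schur} and \eqref{eq:good}.
\end{enumerate}
Using (i) for all factors proves $\|\ts_k\|_*\le\eta^r$. Now let $r\ge3$, and fix a word and a permutation of the slots of $\sum_kq_k\ts_k$.

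\emph{Case 1: the first and last slots belong to different factors.} Use (ii) for those two factors, (i) for the others, and Cauchy--Schwarz in $k$. The value of the word is at most
\[
D^2V^2\eta^{r-2}=KDV^2\rho\,\eta^{r-3}.
\]

\emph{Case 2: the first and last slots belong to the same factor $\tb_k$.} The value of the word is then
\[
\sum_{i,j}\sum_k\kappa_{ijk}\langle\bA_i\xi,\bY_k\bA_j\zeta\rangle,
\]
where the matrix $\bY_k$ is formed from $\bU_1,\ldots,\bU_{r-1}$ and the remaining factors, and $\bY_k:=0$ if $q_k=0$. This time we apply the definition of $w_{ij}$ to the sum over $k$. Put $y:=\sup\tn{(\langle\xi',\bY_k\zeta'\rangle)_k}$, with the supremum over unit vectors $\xi',\zeta'$. By Cauchy--Schwarz and Proposition \ref{prop:cumulant}, the value is at most
\[
y\sum_{i,j}w_{ij}\|\bA_i\xi\|\|\bA_j\zeta\|\le KV^2y .
\]
If $r=3$, then $\bY_k=\bU_1\ta_k\bU_2$. As $\tn{\cI u}\le D\tn u$, we get $y\le D\rho$. If $r\ge4$, then $\langle\xi',\bY_k\zeta'\rangle$ is a word of length $r-2$ in the remaining factors. Its $\|\cdot\|_q$ norm is at most $DV\eta^{r-3}$, by (ii) for the factor in the first slot and (i) for the others. Its $\|\cdot\|_\infty$ norm is at most $DR\eta^{r-3}$ by (i). Since $D\ell R\le\rho\le V$, we get $y\le2DV\eta^{r-3}$.

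For $r=3$, both cases give $KDV^2\rho$. For $r\ge4$, both give at most $2KDV^3\eta^{r-3}=2K^2V^3\rho\,\eta^{r-4}$.
\end{proof}

\subsection{Rate of change along the interpolation}\label{sec:rate}
Let $P$ be a complex-valued homogeneous polynomial of degree $r\ge1$ on $\Csa$. Its \emph{word norm} is
\[
\wn P:=\inf\Bigl\{\sum_\alpha|c_\alpha|:P(\bH)=\sum_\alpha c_\alpha W_\alpha(\bH,\ldots,\bH)\text{ with finitely many words }W_\alpha\Bigr\}.
\]
This is finite because every monomial in the entries of $\bH$ is a word, and it is a norm because $|P(\bH)|\le\wn P\|\bH\|^r$. A product of two words is a word, with a rank-one matrix at the junction. So the word norm is submultiplicative.

Call a smooth function $\Phi:\Csa\to(0,\infty)$ \emph{$\beta$-regular} if, for every $\bX$ and $r\ge1$, the term of degree $r$ in the Taylor series of $\bH\mapsto\Phi(\bX+\bH)/\Phi(\bX)$ has word norm at most $\beta^r$. Write $\partial_\ts\Phi$ for the $r$th derivative of $\Phi$ evaluated on a tensor $\ts$ of order $r$. By polarization, a $\beta$-regular function satisfies
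\begin{equation}\label{eq:duality}
|\partial_\ts\Phi|\le r!\,\beta^r\|\ts\|_*\,\Phi .
\end{equation}
In particular, $\Phi$ and its derivatives grow at most exponentially.

Let $\bG^\Lambda:=\bA_0+\sum_jg_j\bA_j$ with $g\sim\mathcal N(p^\Lambda,\Sigma^\Lambda)$, and define
\begin{equation}\label{eq:h}
h(\Lambda):=\E\Phi(\bG^\Lambda).
\end{equation}
Then $h(\Lambda_0)=\E\Phi(\bG)$ and $h(\Lambda_n)=\Phi(\bS)$.

\begin{proposition}\label{prop:rate}
Let $\Phi$ be $\beta$-regular, let $\Lambda$ be $(V,\rho)$-good, and suppose that $\beta\eta\sqrt\ell\le1/16$. Then
\[
|\cL h(\Lambda)|\lesssim\bigl(1+\beta^3KDV^2\rho+\beta^4K^2V^3\rho\bigr)h(\Lambda).
\]
\end{proposition}
\begin{proof}
For $q_k>0$ and $\theta\in[0,1]$, let $\bG_{k,\theta}$ be the Gaussian matrix whose coefficient vector has mean $(1-\theta)p^\Lambda+\theta p^{\Lambda+k}$ and covariance $(1-\theta)\Sigma^\Lambda+\theta\Sigma^{\Lambda+k}$. Put $\varphi_k(\theta):=\E\Phi(\bG_{k,\theta})$, so that $\cL h(\Lambda)=\sum_kq_k(\varphi_k(1)-\varphi_k(0))$. Gaussian interpolation and \eqref{eq:kappa} give
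\[
\varphi_k^{(m)}(\theta)=\E\bigl[\cD_k^m\Phi(\bG_{k,\theta})\bigr],\qquad\cD_k:=\partial_{\ta_k}+\tfrac12\partial_{\tb_k}-\tfrac12\partial_{\ta_k}^2 .
\]
The operator $\cD_k^m$ is a combination of operators $\partial_{\ts_k}$, with $\ts_k$ as in Lemma \ref{lem:tensor} of order $r\in[m,2m]$. The coefficients do not depend on $k$ and their absolute values sum to at most $2^m$. For such $r$ we have $r!/m!\le r^{r/2}$.

Let $M:=\lceil\ell\rceil+2\le4\ell$. The assumption on $\beta$ ensures that
\begin{equation}\label{eq:small}
2\sqrt r\,\beta\eta\le e^{-1}\qquad\text{for all }r\le2M.
\end{equation}
By \eqref{eq:duality} and the bound $\|\ts_k\|_*\le\eta^r$, it follows that $|\varphi_k^{(m)}|/m!\le e^{-m}\varphi_k$ for $1\le m\le M$. The case $m=1$ shows that $\varphi_k\le e\,h(\Lambda)$ on $[0,1]$. Since $\sum_kq_k\le N$, Taylor's theorem yields
\begin{equation}\label{eq:taylor}
\Bigl|\cL h(\Lambda)-\sum_{m=1}^{M-1}\frac1{m!}\E\Bigl[\sum_kq_k\cD_k^m\Phi(\bG^\Lambda)\Bigr]\Bigr|\le Ne^{1-M}h(\Lambda)\le h(\Lambda).
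\end{equation}

We have $\sum_kq_k\ta_k=0$ by \eqref{eq:drifts}, and $\sum_kq_k\tb_k=0$ because $\sum_k\kappa_{ijk}=0$. So the operator in the term $m=1$ of \eqref{eq:taylor} is $-\frac12\sum_kq_k\partial_{\ta_k}^2$. It cancels the part of order two in the term $m=2$. Only orders $r\ge3$ remain. All derivatives are evaluated at the same matrix $\bG^\Lambda$, so we may apply \eqref{eq:duality} to the tensors $\sum_kq_k\ts_k$. Using $\sum_{m\le r}2^m\le2^{r+1}$ and Lemma \ref{lem:tensor}, the sum over $m$ in \eqref{eq:taylor} is at most $h(\Lambda)$ times
\[
2(2\sqrt3\beta)^3KDV^2\rho+\sum_{r=4}^{2M}4(2\sqrt r\beta)^4(2\sqrt r\beta\eta)^{r-4}K^2V^3\rho
\]
in absolute value. The claim follows from \eqref{eq:small}, since $\sum_{r\ge4}r^2e^{4-r}<\infty$.
\end{proof}

\subsection{Smoothing an individual eigenvalue}\label{sec:smooth}
We next construct the test functions. The following lemma converts traces into words.

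\begin{lemma}\label{lem:trace}
Let $\bB\succ0$, let $\bU_1,\ldots,\bU_r$ be unitary, and let $a_1,\ldots,a_r\ge0$ have sum $a$. Then the polynomial $\bH\mapsto\Tr[\bU_1\bB^{a_1}\bH\cdots\bU_r\bB^{a_r}\bH]$ has word norm at most $\Tr\bB^a$.
\end{lemma}
\begin{proof}
Let $F(a_1,\ldots,a_r)$ be the supremum of the word norm over the unitaries. The polynomial depends analytically on complex exponents, and their imaginary parts can be absorbed in the unitaries. By the three-lines theorem for functions with values in a normed space, $F$ is log-convex. Its maximum over the simplex is thus attained at a vertex. At a vertex, move $\bB^a$ to the front of the trace and expand in an eigenbasis of $\bB$. This gives a combination of words whose coefficients are the eigenvalues of $\bB^a$.
\end{proof}

\begin{lemma}\label{lem:smooth}
For every $\beta>0$ and $j\le d$ there is a function $\tilde\lambda:\Csa\to\R$ such that $|\tilde\lambda-\lambda_j|\lesssim\ln(2d)/\beta$ and both functions $\exp(\pm\beta\tilde\lambda/12)$ are $\beta$-regular.
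\end{lemma}
\begin{proof}
Let $\nu:=\lceil4\ln(2d)\rceil$. By rescaling, it suffices to treat $\beta=24\nu$ and to obtain $|\tilde\lambda-\lambda_j|\le1$. Define
\[
g(s):=(1+s^2)^{-\nu},\qquad c_\nu:=\int_\R g,\qquad f(s):=\frac1{c_\nu}\int_{-\infty}^sg .
\]
We have $c_\nu\ge\int_\R e^{-\nu s^2}\dd s=\sqrt{\pi/\nu}$ and $\int_1^\infty g\le2^{1-\nu}\pi/4$. Hence $f(-1)=1-f(1)\le\sqrt\nu\,2^{-\nu}\le2^{-\nu/2}<1/(2d)$.

Define $\tilde\lambda(\bX)$ as the unique solution $y$ of
\[
\Tr f(\bX-y\id)=j-\tfrac12 .
\]
The left-hand side has negative derivative in $y$. It exceeds $j-\frac12$ at $y=\lambda_j(\bX)-1$ and is below $j-\frac12$ at $y=\lambda_j(\bX)+1$. So $|\tilde\lambda-\lambda_j|\le1$, and $\tilde\lambda$ is real analytic by the implicit function theorem.

Fix $\bX$. After adding a multiple of $\id$ we may assume that $\tilde\lambda(\bX)=0$. Expand in homogeneous terms
\[
\frac{c_\nu\bigl(\Tr f(\bX+\bH)-\Tr f(\bX)\bigr)}{\Tr g(\bX)}=\int_0^1\frac{\Tr[g(\bX+\theta\bH)\bH]}{\Tr g(\bX)}\,\dd\theta=\sum_{r\ge1}P_r(\bH).
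\]
Clearly $P_1(\id)=1$. We claim that
\begin{equation}\label{eq:Pr}
\wn{P_r}\le(2\nu)^{r-1}.
\end{equation}
Indeed, $g(\bX+\bH)$ is a product of $2\nu$ resolvents $(\bX+\bH\pm\mathrm i\id)^{-1}$. Expand each in a Neumann series. The part of degree $r-1$ is a sum of at most $(2\nu)^{r-1}$ terms $\pm\bM_1\bH\bM_2\cdots\bH\bM_r$. The $\bM_i$ are products of the resolvents $(\bX\pm\mathrm i\id)^{-1}$, with $2\nu+r-1$ resolvents in total. Each $\bM_i$ is a unitary matrix times the corresponding power of $\bB:=(\id+\bX^2)^{-1/2}$. Since $\Tr\bB^{2\nu+r-1}\le\Tr g(\bX)$, Lemma \ref{lem:trace} proves \eqref{eq:Pr}.

Let $y(\bH):=\tilde\lambda(\bX+\bH)=\sum_{r\ge1}y_r(\bH)$. The defining equation reads $\sum_rP_r(\bH-y(\bH)\id)=0$, that is,
\begin{equation}\label{eq:fixed}
y(\bH)=P_1(\bH)+\sum_{r\ge2}P_r\bigl(\bH-y(\bH)\id\bigr).
\end{equation}
Put $z:=1/(24\nu)$ and $s_m:=\sum_{r\le m}\wn{y_r}z^r$, with $s_0=0$. The terms of degree at most $m+1$ on the right of \eqref{eq:fixed} involve only $y_1,\ldots,y_m$. Substituting $\id$ in some slots of a word leaves a shorter word, or a constant of modulus at most one. Therefore \eqref{eq:Pr} and submultiplicativity give
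\[
s_{m+1}\le z+\sum_{r\ge2}(2\nu)^{r-1}(z+s_m)^r .
\]
If $s_m\le2z$, the right-hand side is at most $z+3z\sum_{r\ge2}4^{1-r}=2z$. By induction, $\sum_r\wn{y_r}z^r\le2z$.

Finally, write $\exp(\pm2\nu y)=1+\sum_{r\ge1}\Phi_r$ in homogeneous terms. Submultiplicativity gives $\sum_r\wn{\Phi_r}z^r\le e^{4\nu z}-1<1$. Thus $\wn{\Phi_r}\le(24\nu)^r$, as required.
\end{proof}

\subsection{Variance parameters along the process}\label{sec:variance}
The parameters in Theorem \ref{thm:main} refer to the unconditioned law. We now show that conditioning on $\Lambda_m$ is unlikely to increase them by much. We use the matrix Freedman inequality \cite{Tropp11} in the following form. If a self-adjoint martingale of dimension $d'$ starts at zero, has increments of norm at most $b$, and has predictable quadratic variation of norm at most $s^2$, then its norm ever reaches $a$ with probability at most $2d'\exp(-a^2/(2s^2+2ab/3))$.

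\begin{lemma}\label{lem:variance}
There is an absolute constant $C_0\ge1$ with the following property. Let $t\ge0$ and put
\[
V:=2\varsigma+2C_0DLR,\qquad V_*:=\min\bigl\{\varsigma_*+\sqrt{C_0DLRV},\ 2\varsigma_F+2C_0DLR_F\bigr\}.
\]
On an event $\Omega$ of probability at least $1-e^{-t}/2$, we have $\|\bS-\E\bS\|\le C_0DLV$ and, for all $m\le n$,
\[
\Bigl\|\sum_jp_j^{\Lambda_m}\bA_j^2\Bigr\|\le V^2,\qquad\sup_{\|\xi\|=\|\zeta\|=1}\sum_jp_j^{\Lambda_m}|\langle\xi,\bA_j\zeta\rangle|^2\le V_*^2 .
\]
\end{lemma}
\begin{proof}
Let $\bB_1,\ldots,\bB_N$ be self-adjoint, of dimension at most $d^2$ and norm at most $s$. Let $\tau$ be a stopping time such that $\|\sum_jp_j^{\Lambda_m}\bB_j^2\|\le s^2$ for $m<\tau$. The martingale $\sum_jp_j^{\Lambda_m}\bB_j$ has increments $\sum_j\cI_{kj}\bB_j$, of norm at most $Ds$. By \eqref{eq:schur}, for every vector $\xi$,
\[
\sum_kq_k\Bigl\|\sum_j\cI_{kj}\bB_j\xi\Bigr\|^2\le D^2\sum_jq_j\|\bB_j\xi\|^2 .
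\]
Since $\sum_{m<n}1/(n-m)\le\ell$, the predictable quadratic variation up to time $\tau\wedge n$ has norm at most $D^2s^2\ell$. For $C_0$ large enough, Freedman's inequality thus gives
\begin{equation}\label{eq:freedman}
\P\Bigl(\max_{m\le\tau\wedge n}\Bigl\|\sum_j(p_j^{\Lambda_m}-p_j^{\varnothing})\bB_j\Bigr\|>C_0DLs\Bigr)\le\frac{e^{-t}}8 .
\end{equation}
We apply this four times. In the first three applications, $\tau$ is the first $m$ with $\|\sum_jp_j^{\Lambda_m}\bA_j^2\|>V^2$, and $\tau=\infty$ if there is none.

First take $\bB_j=\bA_j^2$ and $s=RV$. As $\varsigma^2+C_0DLRV\le3V^2/4$, we have $\tau=\infty$ outside the event in \eqref{eq:freedman}. Second, take $\bB_j=\bA_j$ and $s=V$. This gives the bound on $\|\bS-\E\bS\|$.

Third, take $\bB_j=\bA_j\otimes\overline{\bA_j}$ and $s=RV$, which is allowed because $\bB_j^2\preceq R^2\bA_j^2\otimes\id$. Since $\langle\xi\otimes\bar\xi,\bB_j(\zeta\otimes\bar\zeta)\rangle=|\langle\xi,\bA_j\zeta\rangle|^2$, the supremum in the statement is at most $\varsigma_*^2+C_0DLRV$.

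Fourth, let $a_j\in\C^{d^2}$ list the entries of $\bA_j$. Repeat the first application with $\bA_j$ replaced by $a_ja_j^*/\|a_j\|$, or by zero if $a_j=0$. The square of this matrix is $a_ja_j^*$, so $R$ and $\varsigma$ are replaced by $R_F$ and $\varsigma_F$. We obtain $\|\sum_jp_j^{\Lambda_m}a_ja_j^*\|\le(2\varsigma_F+2C_0DLR_F)^2$ for all $m$. This norm also dominates the supremum in the statement.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:conclusion}
If $\varsigma=0$, then $\bS=\bG$ is deterministic, so assume that $\varsigma>0$. Let $V,V_*$ and $\Omega$ be as in Lemma \ref{lem:variance}. Put $\delta:=(\omega/\varsigma)^{1/4}$, so that $\cE(t)=D^2L^2(\delta\varsigma+R)$. Let $c\in(0,1)$ be a small absolute constant, to be fixed below.

\emph{The case $\delta>c/(DL)$.} The matrix Khintchine inequality \cite[Theorem 4.1.1]{Tropp15} and \eqref{eq:params} give $\E\|\bG-\E\bG\|\lesssim\sqrt{DL}\,\varsigma$. By Weyl's inequality, on $\Omega$,
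\[
\max_j|\lambda_j(\bS)-\E\lambda_j(\bG)|\le\|\bS-\E\bS\|+\E\|\bG-\E\bG\|\lesssim DL\varsigma+D^2L^2R\le c^{-1}\cE(t).
\]

\emph{The case $\delta\le c/(DL)$.} Now $\omega\le c^4(DL)^{-4}\varsigma$. Whichever expression attains the minimum in \eqref{eq:omega}, it follows from $\omega\le\varsigma$ that $R\le\omega$. Hence $\varsigma\le V\lesssim\varsigma$, and
\[
\rho:=V_*+D\ell R\lesssim DL\omega,\qquad\rho/V\lesssim c^4(DL)^{-3}.
\]
Define $\beta$ by $\beta^4K^2V^3\rho=1$. Recalling that $\eta=K\rho/D$ and $K=C_1D^3\ell$, we find
\[
\beta\eta\sqrt\ell=\frac{\sqrt{K\ell}}D\Bigl(\frac\rho V\Bigr)^{3/4}\lesssim c^3 .
\]
Fix $c$ so small that $\rho\le V$ and $\beta\eta\sqrt\ell\le1/16$. Then also $\beta^3KDV^2\rho=DK^{-1/2}(\rho/V)^{1/4}\le1$.

Let $\Phi$ be $\beta$-regular and let $h$ be as in \eqref{eq:h}. By Proposition \ref{prop:rate}, there is an absolute constant $C_2$ with $\cL h\le C_2h$ at every $(V,\rho)$-good pinning. Let $\Omega_m$ be the event that $\Lambda_0,\ldots,\Lambda_{m-1}$ are all good. By \eqref{eq:generator},
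\[
\E[h(\Lambda_{m+1})1_{\Omega_{m+1}}]\le e^{C_2/(n-m)}\,\E[h(\Lambda_m)1_{\Omega_m}].
\]
Lemma \ref{lem:variance} and the definition of $\rho$ show that $\Omega\subseteq\Omega_n$. Iterating over $m$ therefore gives
\begin{equation}\label{eq:compare}
\E[\Phi(\bS)1_\Omega]\le e^{C_2\ell}\,\E\Phi(\bG).
\end{equation}

Apply \eqref{eq:compare} to the functions of Lemma \ref{lem:smooth}. For each $j$ and each sign, with $C_3$ an absolute constant,
\[
\E\bigl[e^{\pm\beta(\lambda_j(\bS)-\E\lambda_j(\bG))/12}1_\Omega\bigr]\le e^{C_3L}\,\E e^{\pm\beta(\lambda_j(\bG)-\E\lambda_j(\bG))/12}.
\]
By Weyl's inequality, $\lambda_j(\bG)$ is a $\sigma_*(\bS)$-Lipschitz function of a standard Gaussian vector. By \eqref{eq:params} and $\varsigma_*\le V_*$, we have $\sigma_*(\bS)\le\sqrt D\rho\le\eta\le1/\beta$. Gaussian concentration thus bounds the last expectation by $e$. Now use Markov's inequality and a union bound over the $2d$ choices of $j$ and the sign. Outside a subset of $\Omega$ of probability at most $e^{-t}/2$, it holds on $\Omega$ that
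\[
\max_j|\lambda_j(\bS)-\E\lambda_j(\bG)|\lesssim\frac L\beta=LK^{1/2}V^{3/4}\rho^{1/4}\lesssim(DL)^{7/4}\omega^{1/4}\varsigma^{3/4}\le\cE(t).
\]
Since $\P(\Omega)\ge1-e^{-t}/2$, the proof is complete.\qed

\section{Proof of Corollary \ref{cor:free}}\label{sec:corproof}
By \cite[Theorem 2.2]{BCSvH}, there is an absolute constant $C$ such that for all $s\ge0$,
\[
\P\bigl(d_H(\spec(\bG),\spec(\bS_\free))>C\cE_\free+C\sigma_*(\bS)s\bigr)\le e^{-s^2}.
\]
Take $s=1$. By Gaussian concentration, $\max_j|\lambda_j(\bG)-\E\lambda_j(\bG)|\lesssim\sigma_*(\bS)\sqrt{\ln d}$ with probability at least $1/2$. Hence some realization of $\bG$ satisfies both bounds. As $\sigma_*(\bS)\le\min\{\sigma(\bS),v(\bS)\}$, we obtain the deterministic estimate
\[
d_H\bigl(\{\E\lambda_j(\bG):j\le d\},\spec(\bS_\free)\bigr)\lesssim\cE_\free .
\]
The first claim now follows from Theorem \ref{thm:main}. The Hausdorff distance of the spectra dominates $|\|\bS\|-\|\bS_\free\||$, and $\cE(t)\le(1+t)^2\cE(0)$. Integrating the tail bound gives the second claim.\qed

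\appendix
\section{Bounds on the dependence parameter}\label{app:D}
\begin{proof}[Proof of Proposition \ref{prop:D}]
In (a)--(c), a pinning fixes the values of some of the $Z_i$. Let $k$ be an unpinned site and let $z,z'$ be two feasible values of $Z_k$. Let $\delta_j$ be the total variation distance between the laws of $Z_j$ under the two extended pinnings. Since $p^\Lambda$ is an average of the vectors $p^{\Lambda+(k,z')}$, it suffices to show that $2\sum_j\delta_j\le D$.

(a) For finitely valued variables, $\psi(Z_k,Z_j)$ is the largest value of $|\P(Z_j=y\mid Z_k=z)/\P(Z_j=y)-1|$ over values $y,z$ of positive probability. Let $j>k$. If a site in $(k,j]$ is pinned, then $\delta_j=0$. Otherwise, by the Markov property, the conditional law of $Z_j$ is proportional to $\P(Z_j=y\mid Z_k=z)\phi(y)$ for a function $\phi$ that does not depend on $z$. If $\psi:=\psi(Z_k,Z_j)<1$, this law dominates $(1-\psi)/(1+\psi)$ times the probability measure proportional to $\P(Z_j=y)\phi(y)$. Hence $\delta_j\le2\psi$. The same holds for $j<k$ by time reversal. For $|j-k|\ge\Psi(Z)$ we have $\psi\le4^{-\lfloor|j-k|/\Psi(Z)\rfloor}$ by \cite[Proposition 4.4]{VWS}. Thus $\sum_j\delta_j\le2(1+\frac23)\Psi(Z)$.

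(b) Pinning does not increase Dobrushin's coefficients. Put $c_{jj}=0$. The Dobrushin comparison theorem \cite[Theorem 8.20]{Georgii} gives $\delta_j\le\sum_{m\ge0}(c^m)_{jk}$. Hence $\sum_j\delta_j\le1/(1-\alpha)$.

(c) Pinned spins act as infinite external fields. Ding, Song and Sun \cite[Theorem 1.1]{DSS} proved that the effect of a boundary condition on the mean of a spin is largest when there is no external field. Taking $\{k\}$ as the boundary gives $\delta_j\le\E_0[Z_jZ_k]$.

In (d) and (e) we use that each row of $\cI^\Lambda$ sums to zero. Its $\ell_1$ norm is thus twice the mass of its positive part, and also twice the mass of its negative part. In (d), the only entry that can be positive is $\cI_{kk}\le1$. In (e), a pinning leaves a smaller model of the same type, and pinning one more edge lowers only the marginals of the edges that share an endpoint with it. The marginals at each endpoint sum to one, so the negative part has mass at most two.
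\end{proof}

\section{Proofs concerning the examples}
\subsection{Proof of Proposition \ref{prop:config}}\label{app:config}
Let $M:=d\bar m\le d^2$ be the number of half-edges and let $\bP$ be the $M\times M$ adjacency matrix of the matching. Define the isometry $\bJ\in\R^{M\times d}$ by $\bJ_{ha}=m_a^{-1/2}$ if the half-edge $h$ belongs to $a$, and $\bJ_{ha}=0$ otherwise. Then $\bS=\bJ^\top\bP\bJ$.

A pair of half-edges at $a$ and $b$ is matched with probability $1/(M-1)$ and contributes $(e_ae_b^\top+e_be_a^\top)/\sqrt{m_am_b}$. Hence $\varsigma^2\le(d+1)/(M-1)$, $\varsigma_F^2\le2/(M-1)$ and $R_F\le2/m_{\min}$. With $D=4$ and $t=\ln d$, the assumptions give $\cE(t)=o(\bar m^{-1/2})$. By Theorem \ref{thm:main} and Gaussian concentration, it suffices to prove the claim for $\bG$.

Let $\mathcal V$ be the space of real symmetric $M\times M$ matrices with zero diagonal and zero row sums. It contains $\bP-\E\bP$. Index the entries by unordered pairs, and fix $\bX\in\mathcal V$ and a pair $e$. The entries of $\bX$ at pairs that share exactly one element with $e$ sum to $-2\bX_e$, and those at pairs disjoint from $e$ sum to $\bX_e$. Two disjoint pairs are both matched with probability $1/((M-1)(M-3))$. It follows that the covariance of $\bP$ is $s^2$ times the projection onto $\mathcal V$, where
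\[
s^2=\frac{M-2}{(M-1)(M-3)}.
\]

Let $\bW$ be an $M\times M$ GOE matrix with off-diagonal variance one, and let $\bW'$ be its orthogonal projection onto $\mathcal V$. Then $\E\bP+s\bW'$ is the Gaussian model of $\bP$. Let $o$ be the all-ones vector and $\bQ:=\id-oo^\top/M$. The difference $\bW-\bW'$ has the form $\diag(y)+zo^\top+oz^\top$, so $\bW'=\bQ(\bW-\diag(y))\bQ$. As $\bW'$ has zero diagonal,
\[
(\bQ\bW\bQ)_{hh}=\Bigl(1-\frac2M\Bigr)y_h+\frac1{M^2}\sum_{h'}y_{h'}\qquad\text{for every }h.
\]
The left-hand side is a centered Gaussian of variance at most two. Hence $\|y\|_\infty\lesssim\sqrt{\ln M}$ with probability tending to one.

Put $\phi:=\bJ^\top o/\sqrt M$, a unit vector, and $\bQ':=\id-\phi\phi^\top$. Then $\bQ\bJ=\bJ\bQ'$ and $\bJ^\top\E[\bP]\bJ=\phi\phi^\top-\bQ'/(M-1)$. Therefore, with probability tending to one,
\[
\bigl\|\bG-\phi\phi^\top-s\bQ'\bJ^\top\bW\bJ\bQ'\bigr\|\lesssim\sqrt{\ln(M)/M}=o(\bar m^{-1/2}).
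\]
On $\phi^\perp$, the matrix $\bQ'\bJ^\top\bW\bJ\bQ'$ is a GOE matrix of size $d-1$. Its extreme eigenvalues are $\pm(2+o(1))\sqrt d$ in probability. Finally, $s\sqrt d\sim\bar m^{-1/2}$, and this tends to zero because $m_{\min}\le\bar m$. The claim follows.\qed

\subsection{Proof of Proposition \ref{prop:counter}}\label{app:counter}
\emph{Influences.} The density of $\Theta$ is proportional to $\det(\id-\Theta\Theta^\top)^{d/2}$ on the convex set $\{\|\Theta\|<1\}$ \cite[Chapter 7]{Eaton}. Up to a constant, its negative logarithm is $\frac d2\sum_{k\ge1}\Tr[(\Theta\Theta^\top)^k]/k$. Every term is convex, and the first is $\frac d2\|\Theta\|_F^2$. Pinning a sign multiplies the density by a log-concave factor $1\pm\sqrt{d/m}\,\Theta_{ab}$. By the Brascamp--Lieb inequality \cite{BL}, the entries of $\Theta$ therefore have covariance matrix at most $\id/d$ under every pinning.

Given $\Theta$, the unpinned signs are independent, with means in $[-\frac12,\frac12]$. By the law of total covariance, their covariance matrix under the pinning has norm at most $1+(d/m)\cdot m\cdot(1/d)=2$, and its off-diagonal entries are at most $1/m$ in modulus. Passing to the indicators $(1\pm Z_{abs})/2$ gives $\|\Sigma^\Lambda\|\le1$. Every nonzero $q_k$ is at least $1/4$. So \eqref{eq:reversible} gives $\|\cI^\Lambda\|\le4$, and $|\cI_{kj}^\Lambda|\le1/m$ when $k$ and $j$ refer to different signs. Hence
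\[
\sum_j|\cI_{kj}^\Lambda|^\gamma\le2+2d^2m^{1-\gamma}\qquad\text{for every }\gamma\ge1.
\]
This proves the bounds on the influences in both (a) and (b).

\emph{Part (b).} Given $\Theta$, the central limit theorem shows that $\bY$ converges in law to $\Theta+g$, with $g$ an independent standard Gaussian. Here $\Theta$ is a coordinate of a uniform point on the unit sphere of $\R^4$. The fourth cumulant of the limit is therefore $\frac18-\frac3{16}\ne0$.

\emph{Part (a).} We compare fourth moments as $d\to\infty$. Put $\alpha:=1/3$. The matrix $\Theta\Theta^\top$ is a $d\times d$ corner of a uniformly random projection $\Pi$ of rank $d$ in $\R^{3d+1}$. We have $\E\Pi_{11}\to\alpha$ and $\E\Pi_{11}^2\to\alpha^2$, while $\Pi^2=\Pi$ gives $3d\,\E\Pi_{12}^2=\E\Pi_{11}-\E\Pi_{11}^2$. Hence
\[
\E\tr[\Theta\Theta^\top]\to\alpha,\qquad\E\tr[(\Theta\Theta^\top)^2]\to2\alpha^2-\alpha^3 .
\]

Write $\bY=\Theta+\Xi$. Given $\Theta$, the entries of $\Xi$ are independent and centered, have variance $(1+O(1/d))/d$, and are sub-Gaussian with variance proxy $1/d$. Expand $\E\tr[(\bY\bY^\top)^2]$ according to the positions of the factors $\Xi$. Terms with one such factor vanish. The four terms with two cyclically adjacent factors each tend to $\alpha$. Terms with two opposite factors or with three factors only involve the case where all four entries coincide, and are $O(1/d)$. The term with four factors tends to $2$. Thus
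\[
\E\tr\bS^4\to2\alpha^2-\alpha^3+4\alpha+2=2(1+\alpha)^2-\alpha^3 .
\]
The entries of $\bY$ are centered and uncorrelated, with common variance $(1+\alpha+o(1))/d$. So $\bG$ is the dilation of a matrix with i.i.d.\ Gaussian entries, and $\E\tr\bG^4\to2(1+\alpha)^2$.

Both $\E\|\bS\|^8$ and $\E\|\bG\|^8$ are bounded, by $\|\Theta\|\le1$ and the standard net argument for matrices with independent sub-Gaussian entries. Also, $\max_j|\lambda_j(\bG)-\E\lambda_j(\bG)|\to0$ in probability by Gaussian concentration. If $\max_j|\lambda_j(\bS)-\E\lambda_j(\bG)|$ tended to zero in probability, uniform integrability would force the two fourth moments to have the same limit. They differ by $1/27$.\qed

\begin{thebibliography}{99}
\small
\bibitem{AK} R.~Adamczak and I.~Kavvadias. Matrix concentration inequalities for dependent binary random variables. arXiv:2504.08138, 2025.
\bibitem{ABF} M.~Aizenman, D.~J. Barsky and R.~Fern\'andez. The phase transition in a general class of Ising-type models is sharp. \emph{J. Stat. Phys.} 47, 1987.
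\bibitem{ALO} N.~Anari, K.~Liu and S.~Oveis Gharan. Spectral independence in high-dimensional expanders and applications to the hardcore model. \emph{FOCS}, 2020.
\bibitem{BBvH} A.~S. Bandeira, M.~T. Boedihardjo and R.~van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234, 2023.
\bibitem{BCSvH} A.~S. Bandeira, G.~Cipolloni, D.~Schr\"oder and R.~van Handel. Matrix concentration inequalities and free probability II. Two-sided bounds and applications. arXiv:2406.11453.
\bibitem{BDM} M.~Banna, I.-M. Dabo and F.~Merlev\`ede. Spectral universality for matrices with non-linear correlated entries. arXiv:2609.39793, 2026.
\bibitem{BvH} T.~Brailovskaya and R.~van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34, 2024.
\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22, 1976.
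\bibitem{CE} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{FOCS}, 2022.
\bibitem{CLV} F.~Chung, L.~Lu and V.~Vu. Spectra of random graphs with given expected degrees. \emph{Proc. Natl. Acad. Sci. USA} 100, 2003.
\bibitem{DSS} J.~Ding, J.~Song and R.~Sun. A new correlation inequality for Ising models with external fields. \emph{Probab. Theory Related Fields} 186, 2023.
\bibitem{Eaton} M.~L. Eaton. \emph{Group Invariance Applications in Statistics}. Institute of Mathematical Statistics, 1989.
\bibitem{EMZ} R.~Eldan, D.~Mikulincer and A.~Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48, 2020.
\bibitem{Ercan} E.~Ercan. Lorentzian entropy, subgaussian matrix concentration, and sharp functional inequalities for all matroids. arXiv:2611.00626, 2026.
\bibitem{EKS} L.~Erd\H{o}s, T.~Kr\"uger and D.~Schr\"oder. Random matrices with slow correlation decay. \emph{Forum Math. Sigma} 7, 2019.
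\bibitem{Georgii} H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}. De Gruyter, second edition, 2011.
\bibitem{KKS} T.~Kaufman, R.~Kyng and F.~Sold\`a. Scalar and matrix Chernoff bounds from $\ell_\infty$-independence. \emph{SODA}, 2022. arXiv:2111.02177.
\bibitem{KS} R.~Kyng and Z.~Song. A matrix Chernoff bound for strongly Rayleigh distributions and spectral sparsifiers from a few random spanning trees. \emph{FOCS}, 2018.
\bibitem{MJCFT} L.~Mackey, M.~I. Jordan, R.~Y. Chen, B.~Farrell and J.~A. Tropp. Matrix concentration inequalities via the method of exchangeable pairs. \emph{Ann. Probab.} 42, 2014.
\bibitem{PMT} D.~Paulin, L.~Mackey and J.~A. Tropp. Efron--Stein inequalities for random matrices. \emph{Ann. Probab.} 44, 2016.
\bibitem{Tropp11} J.~A. Tropp. Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.} 16, 2011.
\bibitem{Tropp15} J.~A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8, 2015.
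\bibitem{Tropp26a} J.~A. Tropp. Universality laws for random matrices via exchangeable counterparts. arXiv:2603.05803, 2026.
\bibitem{Tropp26b} J.~A. Tropp. Comparison theorems for the extreme eigenvalues of a random symmetric matrix. arXiv:2603.04365, 2026.
\bibitem{VWS} A.~Van Werde and J.~Sanders. Sharp concentration for sums of matrices with Markovian dependence through universality. arXiv:2307.11632.
\end{thebibliography}

\end{document}
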